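\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\mult}{\mathrm{mult}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
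\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{\textbf{A smooth and proper category\\ that is not compactly generated}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $R$ be a nonzero connective $\mathbb{E}_\infty$-ring, for example a field
or the sphere spectrum. We blow up $\mathbb{P}^1_R\times\mathbb{P}^1_R$
infinitely often, so that the Fibonacci matrix acts on the resulting tower,
and use two idempotents to cut out a subcategory of the equivariant
quasi-coherent sheaves. This category is smooth and proper over $R$, and even
rigid symmetric monoidal, but its compact objects do not generate it.
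Frolov recently showed that smoothness does not imply compact generation.
Our example shows that full dualizability does not imply it either.
\end{abstract}

\section{Introduction}

Let $R$ be a nonzero connective $\mathbb{E}_\infty$-ring, and define
$v_n\in\ZZ^2$ for all $n\in\ZZ$ by
\[
 v_0=(1,0),\qquad v_1=(0,1),\qquad v_{n+1}=v_n+v_{n-1}.
\]
For $i\leq j$, let $X_{i,j}$ be the complete toric surface over $R$ with rays
$\pm v_i,\dots,\pm v_{j+1}$. Each $X_{n,n}$ is
$\mathbb{P}^1\times\mathbb{P}^1$, and enlarging the interval $[i,j]$ blows up
torus-fixed points. The linear map $\varphi\colon v_n\mapsto v_{n+1}$ acts on
the colimit along pullbacks
\[
 \cD=\colim_{[i,j]}\QCoh(X_{i,j}),
\]
and we write $\cA=\cD^{h\ZZ}$ for the category of equivariant objects.
The exceptional divisors $E_n$ of $X_{n,n+1}\to X_{n,n}$ decrease with $n$,
so there are maps $I\to\cO\to L$ in $\cA$, where
\[
 I=\colim_{n\to+\infty}\cO(-E_n),\qquad L=\colim_{n\to-\infty}\cO(E_n).
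\]
Our example is the kernel
\[
 \cC=\{x\in\cA:\ x\otimes(\cO/I)\simeq0\ \text{ and }\ x\otimes L\simeq0\}.
\]

\begin{theorem}\label{thm:main}
For every nonzero connective $\mathbb{E}_\infty$-ring $R$, the $R$-linear
category $\cC$ is dualizable, smooth, proper and rigid, but its compact objects
do not generate it.
\end{theorem}

Ramzi conjectured that a smooth presentable stable $R$-linear category has a
compact generator \cite[Conjecture 0.6]{ramzi}. Frolov \cite{frolov} disproved
this over $\mathbb{Q}$ and announced further smooth examples over
$\mathbb{F}_p$; none of these is claimed to be proper. Earlier, Montagnani
\cite{montagnani} used non-algebraizable smooth proper rigid analytic varieties
to disprove a version of the conjecture in which the base $\Mod_R$ is replaced
by a category of nuclear modules. In the positive direction, Stefanich
\cite{stefanich} proved that \emph{invertible} $R$-linear stable categories are
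compactly generated when $R$ is connective and truncated.
Theorem~\ref{thm:main} shows that ``invertible'' cannot be weakened to
``fully dualizable'' for any such $R\neq0$, even for rigid symmetric monoidal
categories.
\vspace{5pt}

Sections~3 and~4 prove smoothness by writing the diagonal as a finite
extension of induced perfect complexes. Section~5 proves properness by showing
that a certain infinite product becomes a direct sum in $\cC\otimes\cC$.
In Section~6 we attach to each compact object a finite-dimensional vector space
with a semilinear operator. Infinitely many simple ones occur, which is
impossible in a smooth compactly generated category.
\vspace{5pt}

The idea of killing an idempotent ideal and then passing to orbits of an
automorphism that makes the ideal compact is Frolov's; kernels of this kind go
back to Keller \cite{keller}. The geometry is modelled on the non-algebraic
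Inoue--Hirzebruch surfaces \cite{inoue} and their toric description
\cite{oda}. Self-similar towers of blow-ups over a trivially valued field are
studied in \cite{ffr}. The link between non-algebraicity and the absence of a
generator appears in \cite{tv,montagnani}, and the non-finite generation of
orbit categories of Anosov flows \cite{clmm} suggested the strategy of
Section~6. These works serve only as motivation here.
\vspace{5pt}

We also prove the following consequences.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[(a)] Although proper, $\cC$ is not a smashing subcategory of any proper
compactly generated $R$-linear category.
\item[(b)] The quotient of $\cC$ by the localizing subcategory generated by its
compact objects is nonzero and smooth, and has no nonzero compact object.
\end{enumerate}
\end{corollary}

The paper \cite{frolov} also announces a smooth proper counterexample to the
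telescope conjecture. That conjecture concerns smashing subcategories of a
compactly generated category. The proof of (a) shows that when the ambient
category is proper, every smooth smashing subcategory is compactly generated.
So Theorem~\ref{thm:main} cannot be obtained from such an ambient category.
The unit of $\cC$ is compact, and we do not know whether a nonzero smooth
\emph{and proper} category over a field can have no nonzero compact object.
\vspace{5pt}

\textbf{Conventions.} Categories are presentable stable $R$-linear
$\infty$-categories, their tensor products are taken over $R$, and all
operations are derived. \emph{Continuous} means colimit-preserving, and $F^r$
is the right adjoint of $F$. A subcategory is \emph{smashing} if its inclusion
is continuous and has a continuous right adjoint. A dualizable category is
\emph{smooth} if $\coev^r$ is continuous, that is, if $\coev(R)$ is compact.
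It is \emph{proper} if $\ev^r$ is continuous. A symmetric monoidal category is
\emph{rigid} if its unit is compact and its multiplication has a continuous
right adjoint satisfying the projection formula \cite[Chapter 1, \S9]{gr}.

\section{The tower and the kernel}

Let $M=\Hom(\ZZ^2,\ZZ)$. Toric varieties over $R$ are glued from the affine
spectral schemes $\Spec R[\sigma^\vee\cap M]$. Let $\sigma_n$ be the cone spanned
by $v_n,v_{n+1}$, and $\sigma_n'$ the cone spanned by $v_{n+1},-v_n$.
By induction on $j-i$, the fan of $X_{i,j}$ is smooth and contains the four
distinct cones $\pm\sigma_j,\pm\sigma_i'$. Since
\[
 v_{j+2}=v_j+v_{j+1},\qquad v_{i-1}=v_{i+1}-v_i,
\]
the map $X_{i,j+1}\to X_{i,j}$ blows up the two fixed points given by
$\pm\sigma_j$, and $X_{i-1,j}\to X_{i,j}$ blows up the two given by
$\pm\sigma'_i$. The isomorphisms $X_{i,j}\to X_{i+1,j+1}$ induced by $\varphi$
define a symmetric monoidal automorphism of $\cD$, also denoted $\varphi$.

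Let $\Div$ be the ordered group of torus-invariant Cartier divisors on the
surfaces $X_{i,j}$, each divisor being identified with its pullbacks.
A divisor $D$ corresponds to a function $f_D$ on $\mathbb{R}^2$ that is linear
and integral on the cones of one of the fans. On the chart of such a cone
$\sigma$, the line bundle $\cO(D)$ is the free $R$-module on
\[
 \{w\in M:\ w+f_D\geq0\text{ on }\sigma\}.
\]
Inclusions and products of these modules come from maps of sets. Hence
$D\mapsto\cO(D)$ is a $\varphi$-equivariant symmetric monoidal functor from the
poset $\Div$ to $\cD$. We put $x(D)=x\otimes\cO(D)$ and, for $D\geq0$,
$\cO_D=\cofib(\cO(-D)\to\cO)$. Note that $\varphi E_n=E_{n+1}$.

\begin{lemma}\label{lem:div}
\begin{enumerate}
\item[(a)] We have $E_n\geq E_{n+1}+E_{n+2}$. In particular,
$E_n\geq E_{n+1}\geq0$ and $E_n\geq2E_{n+2}$.
\item[(b)] If $0\leq D\leq D'$, then $\cO_D(-D')\to\cO_D$ is null.
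\end{enumerate}
\end{lemma}

\begin{proof}
The function $f_n$ of $E_n$ vanishes outside $\pm\sigma_n$, and
\[
 f_n\bigl(\pm(av_n+bv_{n+1})\bigr)=\min(a,b)\qquad(a,b\geq0).
\]
Off $\pm\sigma_{n+1}$, both $f_{n+1}$ and $f_{n+2}$ vanish. At a point
$av_{n+1}+bv_{n+2}$ of $\sigma_{n+1}$ we have
\[
 f_n=b,\qquad f_{n+1}=\min(a,b),\qquad f_{n+2}\leq\max(b-a,0).
\]
This proves (a). The map in (b) is the map from
$\cofib(\cO(-D-D')\to\cO(-D'))$ to $\cofib(\cO(-D)\to\cO)$ induced by a square
in $\Div$. That square has the diagonal filler $-D'\leq-D$.
\end{proof}

\begin{lemma}\label{lem:tower}
The functors $\QCoh(X_{i,j})\to\cD$ are fully faithful. The category $\cD$ is
generated by the perfect complexes on the surfaces $X_{i,j}$, and these are
compact and dualizable. The functor $\Gamma=\Hom(\cO,-)\colon\cD\to\Mod_R$
preserves compact objects. For $X=X_{i,j}$, the structure sheaf of the diagonal
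is perfect on $X\times X$.
\end{lemma}

\begin{proof}
On a quasi-compact separated spectral scheme, $\QCoh$ is compactly generated by
the perfect complexes, and $\QCoh$ of a product is the tensor product
\cite[\S\S9.4 and 9.6]{sag}. By base change we may assume that $R$ is the sphere
spectrum.

Over $\ZZ$, each blow-up $\pi$ in the tower satisfies $\pi_*\cO\simeq\cO$, and
perfect complexes have perfect global sections. Over the sphere, the spectra
of sections involved are bounded below and commute with base change to $\ZZ$.
A bounded below spectrum is zero if its integral homology vanishes, and is
finite if its total integral homology is finitely generated. So both statements
hold over the sphere, and they give the first three assertions.

The diagonal of $X$ is closed and is covered by the squares of the charts
$\Spec R[\mathbb{N}^2]$. On each of these it has a Koszul resolution.
\end{proof}

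Let $\mu\colon\cD\otimes\cD\to\cD$ be the multiplication and $\mu_*$ its right
adjoint. Both categories are generated by compact dualizable objects, and $\mu$
preserves them. Therefore $\mu_*$ is continuous and
\begin{equation}\label{eq:projection}
 (x\boxtimes y)\otimes\mu_*z\simeq\mu_*(x\otimes y\otimes z).
\end{equation}

We recall some facts about a category $\cX$ with an automorphism $\varphi$.
The forgetful functor $\cX^{h\ZZ}\to\cX$ is conservative and preserves limits
and colimits. Its left adjoint $\Ind x=\bigoplus_n\varphi^nx$ therefore preserves
compact objects. Since $\cX^{h\ZZ}$ is also the colimit $\cX_{h\ZZ}$ in
presentable categories, its formation commutes with tensor products.

For a map $\theta\colon P\to\varphi^{\pm1}P$, put
\[
 \Tel(\theta)=\cofib(1-\theta\colon\Ind P\to\Ind P).
\]
Its underlying object is the colimit of
$P\to\varphi^{\pm1}P\to\varphi^{\pm2}P\to\cdots$, and it is compact in
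$\cX^{h\ZZ}$ whenever $P$ is compact in $\cX$. If $Y$ is equivariant, a map
$a\colon P\to Y$ with a homotopy $\varphi^{\pm1}(a)\theta\simeq a$ induces an
equivariant map $\Tel(\theta)\to Y$.

\begin{lemma}\label{lem:kernel}
The object $e=\fib(I\to L)$ is compact in $\cA$ and belongs to $\cC$.
The inclusion $\cC\subset\cA$ has the continuous right adjoint $e\otimes-$, and
$\cC$ is symmetric monoidal with unit $e$. Moreover,
\begin{equation}\label{eq:J}
 e\simeq I\otimes J,\qquad\text{where}\quad
 J=\fib(\cO\to L)\simeq\colim_{m\to-\infty}\cO_{E_m}(E_m)[-1].
\end{equation}
\end{lemma}

\begin{proof}
The objects $I$ and $L$ are the telescopes of $\cO(-E_0)\to\cO(-E_1)$ and
$\cO(E_0)\to\cO(E_{-1})$, so $e$ is compact. By Lemma~\ref{lem:div}, all
transition maps in the first of the colimits
\[
 I\otimes(\cO/I)\simeq\colim_{n\to+\infty}\cO_{E_{n+2}}(-E_n),\qquad
 \cO_{E_m}\otimes L\simeq\colim_{n\to-\infty}\cO_{E_m}(E_n)
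\]
are null, and so are all but finitely many in the second. Thus
\[
 I\otimes(\cO/I)\simeq0,\qquad(\cO/I)\otimes L\simeq0,\qquad J\otimes L\simeq0.
\]
The middle identity gives $I\otimes L\simeq L$, and hence \eqref{eq:J}.
The other two show that $e\in\cC$. For $x\in\cC$, the map $e\otimes x\to x$ is
invertible by the definition of $\cC$. So $e\to\cO$ is a tensor idempotent with
$\cC=e\otimes\cA$, and the remaining assertions are the usual properties of such
an idempotent \cite{bf}.
\end{proof}

It follows that $\cC\otimes\cC$ is the full subcategory
$(e\boxtimes e)\otimes(\cA\otimes\cA)$ of
$\cA\otimes\cA\simeq(\cD\otimes\cD)^{h\ZZ^2}$.

\section{A finite presentation of the diagonal}

In this section $\ZZ$ acts diagonally on $\cD\otimes\cD$. Objects of $\cD$ act
on $\cD\otimes\cD$ through the first factor, and so do twists by divisors.

\begin{proposition}\label{prop:diagonal}
The object $\mu_*e$ is compact in $(\cD\otimes\cD)^{h\ZZ}$.
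\end{proposition}

We treat $\mu_*I$ and $\mu_*L$ separately. Let $\delta_{i,j}$ be the
coreflection of $\mu_*\cO$ into the full subcategory
$\QCoh(X_{i,j}\times X_{i,j})$. By adjunction it is the structure sheaf of the
diagonal, so it is compact. These objects form an equivariant diagram with
\[
 \varphi\delta_{i,j}\simeq\delta_{i+1,j+1},\qquad
 \colim_{[i,j]}\delta_{i,j}\simeq\mu_*\cO.
\]
For a map $\pi\colon X'\to X$ in the tower, the transition map is the
restriction from the derived fibre product $X'\times_XX'$ to the diagonal of
$X'$. Consequently:
\begin{equation}\label{eq:local}
 \begin{gathered}
 \text{if $\pi$ is an isomorphism over an open set $U\subset X$, then}\\
 \text{the transition map is invertible over $\pi^{-1}(U)\times X'$.}
 \end{gathered}
\end{equation}

\begin{lemma}\label{lem:I}
There is a cofibre sequence
\[
 \Ind\bigl(\delta_{0,0}(-E_0)\bigr)\longrightarrow
 \Ind\bigl(\delta_{0,1}(-E_1)\bigr)\longrightarrow\mu_*I.
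\]
In particular, $\mu_*I$ is compact in $(\cD\otimes\cD)^{h\ZZ}$.
\end{lemma}

\begin{proof}
Put $Y_{i,j}=\delta_{i,j}(-E_j)$. This is an equivariant diagram of compact
objects, and its colimit is $\mu_*I$ by \eqref{eq:projection}. We claim that
\[
 \begin{array}{ccc}
 Y_{i,j}&\longrightarrow&Y_{i,j+1}\\
 \downarrow&&\downarrow\\
 Y_{i-1,j}&\longrightarrow&Y_{i-1,j+1}
 \end{array}
\]
is a pushout for all $i\leq j$. The square is defined on
$X_{i-1,j+2}\times X_{i-1,j+2}$, where the claim is local. Let
$U,U'\subset X_{i,j}$ be the complements of the fixed points given by
$\pm\sigma_j$ and by $\pm\sigma_i'$, respectively. They cover $X_{i,j}$.
Where the first coordinate lies over $U$, the divisors $E_j,E_{j+1}$ vanish and
the horizontal maps are invertible by \eqref{eq:local}. Where it lies over $U'$,
the vertical maps are invertible by \eqref{eq:local}. This proves the claim.

By induction on $j-i$, the object $Y_{i,j}$ is therefore the colimit of
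\[
 Y_{i,i}\to Y_{i,i+1}\leftarrow Y_{i+1,i+1}\to\cdots\leftarrow Y_{j,j}.
\]
Hence the equivariant map from the colimit of the doubly infinite zigzag to
$\mu_*I$ is invertible. That colimit is the cofibre of the difference of the two
maps $\bigoplus_nY_{n,n}\to\bigoplus_nY_{n,n+1}$.
\end{proof}

\begin{lemma}\label{lem:L}
There are a compact object $P\in\cD\otimes\cD$ and a map
$\theta\colon P\to\varphi^{-1}P$ such that $\Tel(\theta)\simeq\mu_*L$.
\end{lemma}

\begin{proof}
Let $d=\cofib(\delta_{0,0}\to\delta_{0,1})$. By \eqref{eq:local}, it vanishes
where the first coordinate is off $E_0$, so $\colim_Nd(NE_0)\simeq0$.
As $d$ is compact, $d\to d(NE_0)$ is null for some $N\geq0$.
Choose $n\ll0$ with $E_{n+3}\geq NE_0$. Lemma~\ref{lem:div} gives
\begin{equation}\label{eq:room}
 E_{n-1}-E_n\geq E_{n+1}\geq NE_0+E_{n+3}.
\end{equation}
Put $P=\delta_{1,1}(E_n)$, so that $\varphi^{-1}P=\delta_{0,0}(E_{n-1})$.
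The canonical map $P\to\delta_{0,1}(E_n+NE_0)$ becomes null in $d(E_n+NE_0)$,
because this composite factors through $d(E_n)$. We may therefore lift it to
$\delta_{0,0}(E_n+NE_0)$. Using \eqref{eq:room}, define $\theta$ as
\[
 P\longrightarrow\delta_{0,0}(E_n+NE_0)\longrightarrow
 (\varphi^{-1}P)(-E_{n+3})\longrightarrow\varphi^{-1}P.
\]
By construction, the composite of $\theta$ with
$\varphi^{-1}P\to\delta_{0,1}(E_{n-1})$ is the canonical map. So the canonical
map $P\to\mu_*\cO\otimes L\simeq\mu_*L$ induces an equivariant map
$T\to\mu_*L$, where $T=\Tel(\theta)$. We check that it is invertible on
underlying objects.

Fix $m$. The transition map $\varphi^{-s}\theta$ factors through the canonical
section of $E_{n+3-s}$, and $E_{n+3-s}\geq E_m$ for $s\gg0$.
Lemma~\ref{lem:div}(b) shows that $T\otimes\cO_{E_m}\simeq0$.
Thus $T\otimes J\simeq0$ by \eqref{eq:J}, that is, $T\simeq T\otimes L$.

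Now put $Z_i=\colim_j\delta_{i,j}$. Tensoring with $L$ inverts the canonical
section of every $E_j$. By \eqref{eq:local}, it therefore inverts every map
$\delta_{i,j}\to\delta_{i,j+1}$, and
\[
 \varphi^{-s}P\otimes L\simeq Z_{1-s}\otimes L.
\]
Up to homotopy, these equivalences identify the transition maps, and the maps to
$\mu_*L$, with the canonical ones. Since $\colim_sZ_{1-s}\simeq\mu_*\cO$, the
map $T\otimes L\to\mu_*L$ induces an isomorphism on $\pi_*\Hom(x,-)$ for every
compact $x$. Hence it is invertible.
\end{proof}

Proposition~\ref{prop:diagonal} follows from the two lemmas, because
$\mu_*e\simeq\fib(\mu_*I\to\mu_*L)$.

\section{Smoothness}

Restriction to the diagonal subgroup of $\ZZ^2$ has left and right adjoints
\[
 \Ind_\Delta,\ \Coind_\Delta\colon
 (\cD\otimes\cD)^{h\ZZ}\longrightarrow\cA\otimes\cA.
\]
On underlying objects they send $y$ to the sum and to the product of the
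objects $(\id\otimes\varphi^n)y$, $n\in\ZZ$. Define
\[
 \Gamma_c\colon\cA\longrightarrow\Mod_R,\qquad\Gamma_c(x)=\Gamma(x)_{h\ZZ}.
\]

\begin{theorem}\label{thm:smooth}
The category $\cC$ is its own dual, with
\[
 \ev(x\boxtimes y)=\Gamma_c(x\otimes y),\qquad\coev(R)=\Ind_\Delta\mu_*e.
\]
The object $\coev(R)$ is compact, so $\cC$ is smooth.
\end{theorem}

\begin{proof}
By \eqref{eq:projection} and the projection formula for $\Ind_\Delta$,
\begin{equation}\label{eq:ind-projection}
 (x\boxtimes y)\otimes\Ind_\Delta\mu_*z\simeq
 \Ind_\Delta\mu_*(x\otimes y\otimes z)\qquad(x,y,z\in\cA).
\end{equation}
In particular, $\Ind_\Delta\mu_*z\in\cC\otimes\cC$ for $z\in\cC$.
For $x\in\cC$ we have natural equivalences
\[
 (\ev\otimes\id)\bigl(x\boxtimes\coev(R)\bigr)
 \simeq(\Gamma_c\otimes\id)\Ind_\Delta\mu_*x
 \simeq(\Gamma\otimes\id)\mu_*x\simeq x.
\]
The first is \eqref{eq:ind-projection}. The second holds because induction from
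the diagonal, followed by coinvariants for $\ZZ\times0$, is induction along the
identity of $\ZZ$. The third holds because $(\Gamma\otimes\id)\mu_*$ is right
adjoint to $x\mapsto\mu(\cO\boxtimes x)\simeq x$. Both $\ev$ and $\coev$ are
invariant under exchanging the factors, so the other triangle identity holds too.

Restriction is continuous, so $\Ind_\Delta$ preserves compact objects.
By Proposition~\ref{prop:diagonal}, $\coev(R)$ is compact in $\cA\otimes\cA$, and
hence in $\cC\otimes\cC$.
\end{proof}

\section{Properness}

\begin{lemma}\label{lem:sum}
For $z\in\cA$, the canonical map $\Ind_\Delta\mu_*z\to\Coind_\Delta\mu_*z$
becomes invertible after tensoring with $e\boxtimes e$.
\end{lemma}

\begin{proof}
Work with underlying objects, and put
\[
 W_n=(\id\otimes\varphi^n)\mu_*z,\qquad
 W=\cofib\Bigl(\bigoplus_nW_n\to\prod_nW_n\Bigr).
\]
For $l,m\in\ZZ$, let $\alpha\colon\cO_{E_m}(-E_l)\to\cO_{E_m}$ be the canonical
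map. We first show that $(\alpha\boxtimes\alpha)\otimes W$ is null.
By \eqref{eq:projection},
\[
 (\alpha\boxtimes\alpha)\otimes W_n\simeq
 (\id\otimes\varphi^n)\mu_*\bigl(\alpha\otimes\varphi^{-n}\alpha\otimes z\bigr).
\]
Here $\alpha\otimes\varphi^{-n}\alpha$ is the canonical map
\[
 (\cO_{E_m}\otimes\cO_{E_{m-n}})(-E_l-E_{l-n})
 \longrightarrow\cO_{E_m}\otimes\cO_{E_{m-n}}.
\]
If $n\geq l-m$, then $E_{l-n}\geq E_m$. If $n\leq m-l$, then
$E_l\geq E_{m-n}$. In either case this map is null by
Lemma~\ref{lem:div}(b). So $(\alpha\boxtimes\alpha)\otimes W_n$ is null whenever
$|n|\geq|l-m|$. The source and target of $\alpha\boxtimes\alpha$ are dualizable,
so tensoring with them preserves products. Omitting finitely many indices does
not change $W$. Termwise nullhomotopies therefore show that
$(\alpha\boxtimes\alpha)\otimes W$ is null.

Now fix $m$ and consider
\[
 (I\boxtimes I)\otimes(\cO_{E_m}\boxtimes\cO_{E_m})\otimes W\simeq
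 \colim_{l\to+\infty}
 \bigl(\cO_{E_m}(-E_l)\boxtimes\cO_{E_m}(-E_l)\bigr)\otimes W.
\]
Since $E_l-E_{l+1}\geq E_{l+2}$, each transition map factors through a twist of
one of the null maps above. The colimit thus vanishes for every $m$, and
\eqref{eq:J} gives $(e\boxtimes e)\otimes W\simeq0$.
\end{proof}

\begin{theorem}\label{thm:proper}
The category $\cC$ is rigid and proper.
\end{theorem}

\begin{proof}
The multiplication of $\cA$ is restriction to the diagonal subgroup followed by
$\mu$. So the multiplication $\mult\colon\cC\otimes\cC\to\cC$ has right adjoint
\[
 \mult^r(z)\simeq(e\boxtimes e)\otimes\Coind_\Delta\mu_*z
 \simeq\Ind_\Delta\mu_*z,
\]
by Lemma~\ref{lem:sum}. This functor is continuous. The map
$\Ind_\Delta\to\Coind_\Delta$ is adjoint to the projection onto the summand
$n=0$, which is compatible with tensor products. Hence the projection map for
$\mult^r$ is the equivalence \eqref{eq:ind-projection}. The unit is compact by
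Lemma~\ref{lem:kernel}, so $\cC$ is rigid.

Let $\gamma$ be the restriction of $\Gamma_c$ to $\cC$. Since
$\ev=\gamma\circ\mult$, it remains to show that $\gamma^r$ is continuous.
The composite
\[
 e\otimes\cD\xrightarrow{\ \Ind\ }\cC\xrightarrow{\ \gamma\ }\Mod_R
\]
is the restriction of $\Gamma$. Passing to right adjoints, the underlying object
of $\gamma^r(-)$ is $e\otimes\Gamma^r(-)$. This is continuous because $\cD$ is
compactly generated and $\Gamma$ preserves compact objects
(Lemma~\ref{lem:tower}). The forgetful functor is continuous and conservative,
so $\gamma^r$ is continuous as well.
\end{proof}

\section{Failure of compact generation}

The construction of $\cC$ commutes with base change in $R$, and base change
preserves compact generation. Our ring $R$ maps to an algebraic closure $k$ of a
residue field of $\pi_0R$. Until the end of the proof of
Theorem~\ref{thm:not-generated}, we may therefore assume that $R=k$.

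Let $\tau=(1+\sqrt5)/2$ and $\rho=(1,\tau)$. Then $\varphi\rho=\tau\rho$, and
$\rho$ lies in the interior of every $\sigma_n$. The map
$\nu(w)=\langle w,\rho\rangle$ embeds $M$ in $\mathbb{R}$ with dense image.
Let $K$ be the field of series $\sum_{w\in M}a_w\chi^w$ over $k$ that have only
finitely many terms with $\nu(w)$ below any given bound. It is complete for the
valuation $\nu$. Write $V$ for its valuation ring and $\fm$ for the maximal
ideal, and fix $0\neq t\in\fm$. The automorphism
$\varphi(\chi^w)=\chi^{w\circ\varphi^{-1}}$ of $K$ multiplies valuations by
$\tau^{-1}$ and acts trivially on $V/\fm=k$.

The inclusions $k[\sigma_j^\vee\cap M]\subset V$ give compatible maps
$\Spec V\to X_{i,j}$. Pullback defines an equivariant continuous symmetric
monoidal functor $\cD\to D(V)$, written $x\mapsto x_V$. It sends
$\cO(\pm E_n)$ to the fractional ideal $\{\nu\geq\mp\tau^{-n}\}$. Thus
\[
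 I_V\simeq\fm,\qquad L_V\simeq K,\qquad e_V\simeq\fib(\fm\to K).
\]
For $x\in\cC$, let $\widehat{x}$ be the derived $t$-completion of $x_V$. It does
not depend on the choice of $t$, so it inherits a semilinear action of $\varphi$.
We obtain a $K$-vector space
\[
 H(x)=\bigoplus_{i\in\ZZ}H^i(\widehat{x})\otimes_VK
\]
with a bijective $\varphi$-semilinear operator. The functor $H$ is invariant
under shifts and sends cofibre sequences to sequences exact in the middle.

\begin{lemma}\label{lem:factor}
Let $G\in\cC$ be compact and put $Q=V/t^3$. Multiplication by $t$ on
$G_V\otimes Q$ factors through a perfect complex of $V$-modules.
\end{lemma}

\begin{proof}
By rigidity, the right adjoint $(\Hom(G,-)\otimes\id)\circ\mult^r$ of
$G\otimes-$ is continuous and $\cC$-linear. So $G$ has a dual $G^\vee$ in $\cC$.

Since $e_V\otimes Q\simeq\fm\otimes Q$ and $t\in\fm$, multiplication by $t$ on $Q$
factors as $Q\to e_V\otimes Q\to Q$. Write $G_V\otimes Q$ as a filtered colimit of
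perfect complexes. As $Q$ is compact, the composite
\[
 Q\longrightarrow e_V\otimes Q\longrightarrow G_V^\vee\otimes G_V\otimes Q
\]
lifts to $G^\vee_V\otimes P$ for one of these complexes $P$. Tensor the lift with
$G_V$ and apply $G_V\otimes G_V^\vee\to e_V\to V$. This gives a map
$G_V\otimes Q\to P$. By the triangle identity, its composite with
$P\to G_V\otimes Q$ is multiplication by $t$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $G\in\cC$ is compact, then $\dim_KH(G)<\infty$.
\end{lemma}

\begin{proof}
First, every subquotient $S$ of a finitely generated $V$-module has a finitely
generated submodule containing $tS$. Indeed, we may assume $S\subset V^s$ with
$s\geq1$, so that $S$ is an iterated extension of $s$ ideals. Choose $t'\in\fm$
with $s\nu(t')\leq\nu(t)$. Each ideal $\mathfrak{a}$ has an element $a$ with
$t'\mathfrak{a}\subset aV$, and lifts of these elements generate the required
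submodule.

Put $B^i=H^i(\widehat{G})$, and take $Q$ and $P$ as in Lemma~\ref{lem:factor}.
Since $\widehat{G}\otimes Q\simeq G_V\otimes Q$, the module $B^i/t^3B^i$ embeds in
$H^i(G_V\otimes Q)$. Hence $t(B^i/t^3B^i)$ is a subquotient of $H^i(P)$. The
modules $H^i(P)$ are finitely generated, because $V$ is coherent, and almost all
of them vanish. So there are finitely generated submodules $F^i\subset B^i$,
almost all zero, such that
\[
 t^2B^i\subset F^i+t^3B^i.
\]
Derived $t$-complete modules are closed under kernels, cokernels and images, and
such a module vanishes if $t$ acts surjectively on it \cite[Tag 091N]{stacks}.
Both $V$ and $B^i$ are derived complete, and hence so are $B^i/F^i$ and
$t^2(B^i/F^i)$. By the inclusion above, $t$ acts surjectively on the latter.
Therefore $t^2B^i\subset F^i$, and the modules $F^i$ span $H(G)$.
\end{proof}

\begin{theorem}\label{thm:not-generated}
The compact objects of $\cC$ do not generate it.
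\end{theorem}

\begin{proof}
Suppose that they do. Then $\cC\otimes\cC$ is generated by external products of
compact objects. By Theorem~\ref{thm:smooth}, $\coev(R)$ lies in the thick
subcategory generated by $G\boxtimes G$ for a single compact $G$. The triangle
identity shows that $G$ generates $\cC$. So every compact object lies in the
thick subcategory generated by $G$ \cite{neeman}.

Finite-dimensional $K$-vector spaces with a bijective $\varphi$-semilinear
operator form an abelian category in which every object has finite length.
By Lemma~\ref{lem:finite}, $H(G)$ has finitely many composition factors. By the
exactness of $H$, every composition factor of $H(x)$, for $x$ compact, is one of
these.

For $\lambda\in k^\times$, let $e_\lambda$ be $e$ with its equivariant structure
multiplied by $\lambda$. This twist is an autoequivalence of $\cC$, so
$e_\lambda$ is compact. The derived completion of $K$ is zero and $\fm$ is
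complete. Therefore
\[
 H(e_\lambda)\cong(K,\lambda\varphi),
\]
which is simple. An isomorphism $(K,\lambda\varphi)\cong(K,\lambda'\varphi)$ is
multiplication by some $g\in K^\times$ with $\lambda g=\lambda'\varphi(g)$.
Taking valuations gives $\nu(g)=\tau^{-1}\nu(g)$, so $\nu(g)=0$. Reducing modulo
$\fm$ then gives $\lambda=\lambda'$. As $k^\times$ is infinite, infinitely many
simple objects occur, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorems~\ref{thm:smooth}, \ref{thm:proper} and~\ref{thm:not-generated}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Smoothness means that the identity is compact in the category $\Fun^L_R(\cC,\cC)$
of continuous $R$-linear endofunctors.

(a) Suppose that $\iota\colon\cC\to\cB$ is a smashing inclusion, with $\cB$ proper
and compactly generated. The functor $F\mapsto\iota F\iota^r$ has the continuous
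right adjoint $F'\mapsto\iota^rF'\iota$. So $\iota\iota^r$ is compact in
$\Fun^L_R(\cB,\cB)$, and it lies in the thick subcategory generated by the
functors $\Hom(a,-)\otimes b$ with $a,b$ compact. These functors preserve compact
objects because $\cB$ is proper. Hence the objects $\iota^rb$, for $b$ compact,
are compact generators of $\cC$. This contradicts Theorem~\ref{thm:main}.

(b) Let $\cK$ be the localizing subcategory generated by the compact objects of
$\cC$, and let $q\colon\cC\to\cC/\cK$ be the quotient functor. The quotient is
nonzero by Theorem~\ref{thm:main}. Since $q^r$ is continuous and fully faithful,
$\cC/\cK$ is a retract of $\cC$, and so is dualizable. The functor
$F\mapsto qFq^r$ has the continuous right adjoint $F'\mapsto q^rF'q$ and preserves
the identity. Hence $\cC/\cK$ is smooth.

Identify $\cC/\cK\subset\cA/\cK$ with the right orthogonals of $\cK$ in $\cC$ and
$\cA$. This inclusion has the continuous right adjoint $e\otimes-$, so a compact
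object $y$ of $\cC/\cK$ is compact in $\cA/\cK$. The category $\cA$ is compactly
generated, and $\cK$ is generated by compact objects of $\cA$. By the
Neeman--Thomason theorem \cite{neeman}, $y\oplus y[1]$ is the image of a compact
object $x\in\cA$. This object vanishes in $\cA/\cC$, so it is a compact object of
$\cC$. Thus $x\in\cK$ and $y\simeq0$.
\end{proof}

\end{document}
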